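\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\U}{\mathcal{U}}

\title{A counting proof that the Ulam sequence grows subexponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kravitz recently showed that the $n$-th Ulam number is at most $e^{O(\sqrt n)}$. We give a shorter proof. In place of his multiscale covering result for difference sets, it uses only the formula for the number of multisets of a given size.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ulam sequence} $1,2,3,4,6,8,11,13,\ldots$ dates from 1964~\cite{ulam}. Its initial terms are $u_1:=1$ and $u_2:=2$, and each later term is the least integer that exceeds its predecessor and is a sum of two distinct earlier terms in exactly one way. Let $\U$ denote the set of terms.

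Although the sequence appears to grow linearly, only exponential upper bounds were available until recently, the best having base $1.454$ (Cl\'ement and Steinerberger~\cite{CS}). Kravitz~\cite{K} then obtained the following theorem, by an argument that he attributes to ChatGPT. The purpose of this note is to prove it more simply.

\begin{theorem}\label{thm:main}
For an absolute constant $C$, we have $u_n\le e^{C\sqrt n}$ for every $n\ge1$. One may take $C=73$.
\end{theorem}

As in~\cite{K}, two facts about $\U$ suffice.
\begin{itemize}
\item[(a)] We have $u_{j+1}\le 2u_j$ for all $j\ge1$.
\item[(b)] If $x>y$ lie in $\U$, then $x+y=a+b$ for some $a\ge b$ in $\U\cup\{0\}$ with $a\ne x$.
\end{itemize}
Fact (a) holds because $u_j+u_{j-1}$ is a candidate for $u_{j+1}$ when $j\ge2$. For (b), either $x+y\in\U$, and we take $b=0$, or $x+y$ was skipped because it has a second representation.

The plan is to cut $\{u_1,\ldots,u_n\}$ into disjoint windows, so that the $i$-th window spans a ratio of $8q_i^2$ and contains $q_i$ elements preceded by long gaps. A count of sums shows that the $s$-th largest $q_i$ is $O(n^2/s^4)$, and multiplying these bounds gives the theorem. We thereby avoid the main tool of~\cite{K}, a proposition on covering difference sets by short intervals, as well as the integration over gap sizes and the averaging over overlapping windows.

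The idea of applying (b) to two elements preceded by long gaps, and separating the cases $a>x$ and $a<x$, is taken from~\cite{K}. It appears earlier in work of Chen and Lv~\cite{CL} on infinite sets $A\subseteq\mathbb N$ such that no large integer is uniquely a sum of two elements of $A$. Improving the constant in a result of Balasubramanian and Prakash~\cite{BP}, they proved that $|A\cap[1,N]|>\frac12(\log N/\log\log N)^2$ for large $N$. They also use disjoint windows, with one long gap in each. Taking $q_i$ gaps from each window is what saves us the factor $\log\log N$.

\section{Counting input}

We need one observation about sumsets.

\begin{proposition}\label{prop:count}
Let $A$ be a set of $m+1$ integers, and let $q\ge1$. Suppose that $Z_1,\ldots,Z_p\subseteq A+A$ each have at least $q+1$ elements, and that the sums $z_1+\cdots+z_p$ with $z_i\in Z_i$ are all distinct. Then $p\le 20m/\sqrt q$.
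\end{proposition}

The proof compares the number of distinct sums with the number of available expressions. This is a standard device for dissociated sets; see, for example, Lev and Yuster~\cite{LY}.

\begin{proof}
Each $z_1+\cdots+z_p$ is the sum of a multiset of $2p$ elements of $A$, and there are $\binom{m+2p}{m}$ such multisets. By the binomial theorem, for every $\lambda>0$ we therefore have
$$(q+1)^p\le\binom{m+2p}{m}\le\frac{(1+\lambda)^{m+2p}}{\lambda^m}\le(1+\lambda)^{2p}e^{m/\lambda}.$$
Take $\lambda:=\sqrt q/5$, so that $(1+\lambda)^2\le 1+q/2\le\frac34(q+1)$. Then $(4/3)^p\le e^{5m/\sqrt q}$, and the claim follows since $\log(4/3)>1/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The case $n=1$ is trivial, so fix $n\ge2$.

\subsection{Gaps and windows}

Put $u_0:=0$, and call $g(u_j):=u_j-u_{j-1}$ the \emph{gap} of $u_j$. For any real $t\ge1$, the gaps of the elements of $\U\cap[1,t]$ add up to the largest of these elements, which exceeds $t/2$ by (a). Since $\sum_{q\ge1}t/(4q^2)<t/2$, there is some $q\ge1$ for which the $q$-th largest of these gaps exceeds $t/(4q^2)$.

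We use this repeatedly, starting from $t_1:=u_n/2$. As long as $t_i\ge1$, choose $q_i\ge1$ and a set $Y_i$ of $q_i$ elements of $\U\cap[1,t_i]$ whose gaps exceed $t_i/(4q_i^2)$, and put $t_{i+1}:=t_i/(8q_i^2)$. Thus
\begin{equation}\label{eq:gap}
2t_{i+1}<g(y)\le y\le t_i\qquad\text{for all }y\in Y_i.
\end{equation}
In particular, distinct elements of $Y_i\cup\{0\}$ are more than $2t_{i+1}$ apart. The process ends with some $t_{K+1}<1$, so
\begin{equation}\label{eq:product}
u_n<2\prod_{i=1}^K8q_i^2.
\end{equation}
For $1\le i\le K$, define the \emph{window} $W_i:=\U\cap(2t_{i+1},2t_i]$. The windows are disjoint subsets of $\{u_1,\ldots,u_n\}$.

\subsection{The key step}

A window must be large if many of the sets $Y_i$ lie below it.

\begin{lemma}\label{lem:key}
Suppose that $q_k\ge q\ge1$, and let $h$ be the number of indices $i\ge k$ with $q_i\ge q$. Then $|W_k|\ge h\sqrt q/21$.
\end{lemma}

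\begin{proof}
Put $m:=|W_k|$ and $A:=W_k\cup\{0\}$. By \eqref{eq:gap}, the intervals $[x,x+t_{k+1}]$ with $x\in Y_k$ are disjoint and lie in $(2t_{k+1},2t_k]$. Fix $x\in Y_k$ whose interval contains at most $m/q$ elements of $\U$. One of these elements is $x$ itself, so at most $m/q-1$ of the disjoint subintervals
$$J_i:=(x+t_{i+1},\,x+t_i]\qquad(k<i\le K)$$
meet $\U$. Hence the set $I:=\{i>k: q_i\ge q,\ J_i\cap\U=\emptyset\}$ has at least $h-m/q$ elements.

We claim that $Z_i:=x+(Y_i\cup\{0\})$ is contained in $A+A$ for each $i\in I$. Certainly $x+0\in A+A$. For $y\in Y_i$, we have $y\le t_{k+1}<x$, so we may write $x+y=a+b$ as in (b). If $a>x$, then $b<y$, and so $a-x=y-b\in[g(y),y]$. By \eqref{eq:gap} this puts $a$ in $J_i$, contrary to $i\in I$. Therefore $a<x$, and
$$x>a\ge b=y+(x-a)>g(x)>2t_{k+1}.$$
Thus $a,b\in W_k$, which proves the claim.

The sums $\sum_{i\in I}z_i$ with $z_i\in Z_i$ are all distinct. Indeed, if two choices first differ at index $i$, then they differ there by more than $2t_{i+1}$, while the later indices change the sum by at most $t_{i+1}+\cdots+t_K<2t_{i+1}$. Proposition~\ref{prop:count} now gives $|I|\le20m/\sqrt q$, and hence $h\le|I|+m/q\le21m/\sqrt q$.
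\end{proof}

\subsection{Conclusion}

Let $1\le s\le K$, and let $q$ be the $s$-th largest of $q_1,\ldots,q_K$, counted with multiplicity. Apply Lemma~\ref{lem:key} to the last $s$ indices $k$ with $q_k\ge q$. Here $h$ takes the values $1,\ldots,s$, so the disjointness of the windows gives
$$n\ge(1+\cdots+s)\frac{\sqrt q}{21}\ge\frac{s^2\sqrt q}{42}.$$
It follows that $8q^2\le8(42n/s^2)^4\le(9\sqrt n/s)^8$. Multiplying over $s$ and using \eqref{eq:product}, together with the inequality $z^K/K!\le e^z$ for $z\ge0$, we obtain
$$u_n<2\left(\frac{(9\sqrt n)^K}{K!}\right)^{8}\le2e^{72\sqrt n}\le e^{73\sqrt n}.$$
This proves Theorem~\ref{thm:main}. \qed

\section*{Acknowledgments and AI statement}

This note and its proof were produced by an AI system. The theorem, apart from the explicit constant, is from~\cite{K}. The ideas shared with~\cite{K,CL,LY} are identified above, and no result of those papers is used in the proof.

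\end{document}
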